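\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\Sat}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\val}{val}

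\title{When is the mod $p$ derived Satake map a homomorphism?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Satake maps from the derived spherical Hecke algebra of a split $p$-adic group, with $\Z/p^a$ coefficients, to those of its Levi subgroups. For a group with connected centre we prove that all of them are multiplicative in every degree when $p-1>e(h-1)$, where $e$ is the ramification index and $h$ the Coxeter number. Modulo $p$ this condition is also necessary for every root system if the field is unramified, and for every field in types $A$, $D$, $E_6$, $E_7$. In these types we find the exact degree of the first failure. For $\PGL_2$ over a field containing the $p$-th roots of unity, we show that changing the map in high degrees cannot repair it.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $F/\Q_p$ be a finite extension with ring of integers $\OO$, ramification index $e$ and residue field $k$ of size $q=p^f$. Let $G$ be a split connected reductive group over $\OO$, with split maximal torus $T$, and put $K=G(\OO)$. In characteristic $p$ the spherical Hecke algebra of $G$ is described by the following result.

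\begin{thm*}[Herzig \cite{Her}; see also Henniart--Vign\'eras \cite{HV}]
Summation over the unipotent radical of a Borel subgroup identifies $\overline{\mathbb F}_p[K\backslash G(F)/K]$ with the monoid algebra of the antidominant cocharacters of $T$.
\end{thm*}

Venkatesh \cite{Ve} enlarged the spherical Hecke algebra to a graded algebra $\HH_G$, whose elements assign to each pair of points of $G(F)/K$ a cohomology class of their stabilizer. For coefficients $\Z/p^a$ and a standard Levi subgroup $M$, Ronchetti \cite{Ro} extended the Satake transform to a graded linear map
\[ \Sat^G_M:\HH_G\longrightarrow\HH_M, \]
transitive in $M$. He proved that it is multiplicative in degrees $\le1$ when $q\ge5$, and regarded the restriction on the degree as technical. For $M=T$ he also stated a result in all degrees, to which we return below.

Heyer \cite{Hey} later constructed a left adjoint of derived parabolic induction. It gives a Satake homomorphism for every $p$, but the target is the endomorphism algebra of a complex, and not $\HH_M$. The resulting maps out of the degree $0$ Hecke algebra are studied in \cite{BJPS}. Splitting Heyer's complex leads to the best result we know for $\Sat^G_M$. Write $h$ for the largest Coxeter number of a simple factor of $G$.

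\begin{thm*}[Kozio{\l}--P\'epin \cite{KP}]
Take coefficients in a field of characteristic $p$. If $F$ is unramified and $p>h+1$, then $\Sat^G_T$ is an algebra homomorphism.
\end{thm*}

Under stronger bounds on $p$, Kozio{\l} and P\'epin obtain homomorphisms for some other classes of Levi subgroups. They also treat nontrivial Serre weights, which we do not consider.

In this paper we allow every Levi subgroup and every field. We also show that a restriction on $p$ or on the degree is unavoidable.

\subsection{Statement of results}

The coefficient ring is $S=\Z/p^a$ throughout.

\begin{thm}\label{main}
\begin{enumerate}
\item Suppose that $p-1>eh$, or that $G$ has connected centre and $p-1>e(h-1)$. Then $\Sat^G_M:\HH_G\to\HH_M$ is a homomorphism of graded algebras for every standard Levi subgroup $M$.
\item Let $S=\Fp$ and let $G$ have connected centre. Suppose that $F$ is unramified, or that the simple factors of $G$ have types among $A,D,E_6,E_7$. If $p-1\le e(h-1)$, then some $\Sat^G_M$ is not multiplicative.
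\end{enumerate}
\end{thm}

Thus, for unramified $F$ and any $G$ with connected centre, \emph{the mod $p$ Satake maps are all homomorphisms if and only if $p>h$}.

The next theorem describes what survives for small $p$. Put $\kappa=2$ if $G$ is simply laced with connected centre, and $\kappa=1$ otherwise. Set
\[ \delta=f\cdot\max\Big\{\frac{\kappa(p-1)}2,\ \kappa(p-1)-e\Big\}. \]

\begin{thm}\label{range}
\begin{enumerate}
\item For all $G,F,M$ we have $\Sat^G_M(\varphi_1\varphi_2)=\Sat^G_M(\varphi_1)\Sat^G_M(\varphi_2)$ whenever $\deg\varphi_2<\delta$.
\item Let $S=\Fp$, and let $G$ have connected centre and simple factors of types among $A,D,E_6,E_7$. If $p-1\le e(h-1)$, this identity fails for some $M$ with $\deg\varphi_1=0$ and $\deg\varphi_2=\delta$.
\item If $G$ has semisimple rank $r$ and $e(r+1)<\kappa(p-1)$, then $\Sat^G_T$ is multiplicative in all degrees.
\end{enumerate}
\end{thm}

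Since $f(p-1)/2>1$ exactly when $q\ge5$, part (1) contains the multiplicativity statement of \cite[Theorem 1]{Ro}.

\begin{exmp}
Take $G=\GL_n$, $F=\Q_p$ and $S=\Fp$. If $n<p$, all Satake maps are homomorphisms. If $n\ge p$, the map to each maximal Levi subgroup fails to be one, and the first failure is in degree $2p-3$ (see theorem \ref{failure}). The map to the torus remains a homomorphism at least for $n<2p-2$.
\end{exmp}

One might hope that a different formula in high degrees always gives a homomorphism. Our last result excludes this.

\begin{thm}\label{nogo}
Let $G=\PGL_2$, $S=\Fp$ and $q\ge5$, and suppose that $F$ contains a primitive $p$-th root of unity. Then $\Sat^G_T$ is multiplicative in degrees $\le2$, but no ring homomorphism $\HH_G\to\HH_T$ agrees with it in these degrees. If $p=2$ and $-1$ is not a square in $F$, none agrees with it even in degrees $\le1$.
\end{thm}

\begin{rem}
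The second case of \cite[Theorem 2]{Ro}, in the version of August 2018, asserts that $\Sat^G_T$ is multiplicative if $p\ge h$ and $F/\Q_p$ is Galois with $2ef(h-1)<q-1$. This needs a further hypothesis on $e$. Indeed $\PGL_2$ over the unramified quadratic extension of $\Q_5(\zeta_5)$ satisfies these conditions, and theorem \ref{nogo} applies to it.
\end{rem}

Some hypothesis on the field or the type is needed in theorem \ref{main}(2), as a $G_2$ example at the end of section \ref{secweights} shows. We do not determine the exact threshold for ramified $F$ in the remaining types, nor for groups with disconnected centre. For a prescribed $M$ our two bounds need not meet either. In particular we leave open whether $\Sat^G_T$ is multiplicative for $\GL_n$ whenever $e<p-1$, a condition which is necessary for $S=\Fp$ by theorem \ref{failure}.

\subsection{Outline of the paper}

Section \ref{secnotation} fixes notation. Section \ref{secdefect} expresses the failure of multiplicativity through the universal principal series. The module, and the resulting sufficient condition for multiplicativity, come from \cite{Ro}.

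Section \ref{secweights} proves the positive statements, using the action of the finite torus on the cohomology of the Levi factor as well as on that of the unipotent radical. Weight arguments of this kind go back to Quillen \cite{Qu}, and are combined with Lazard's theory in \cite{KP,DL}. The degree $f(2p-3)$ is familiar from finite groups of Lie type \cite{BNP,Sp}.

Section \ref{secclasses} collects three nonvanishing lemmas, from which section \ref{secfailure} deduces the converse statements. Section \ref{sectree} proves theorem \ref{nogo} by restricting to a subgroup of order $p$, an idea borrowed from Treumann--Venkatesh \cite{TV}.

\section{Notation}\label{secnotation}

We use the same letter for an $\OO$-group and its $F$-points. Fix a uniformizer $\varpi$ and opposite Borel subgroups $B=TU$ and $\bar B=T\bar U$. Let $\Phi\supset\Delta$ be the roots and simple roots, assumed nonempty. Fix a Chevalley system of root homomorphisms $u_\beta$, with images $U_\beta$ and root vectors $X_\beta$. \emph{Connected centre} means that $X^*(T)/\Z\Phi$ is torsion-free. All roots of a simply laced component count as long.

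A standard parabolic is written $P=MN$, with roots $\Phi_M\sqcup\Phi_N$, and $U_M=U\cap M$, $\bar U_M=\bar U\cap M$. The Weyl group of $M$ is $W_M$. We put $T_l=\ker(T(\OO)\to T(\OO/\varpi^l))$. Teichm\"uller lifts embed $T(k)$ in $T(\OO)$ and $k$ in $\OO/p$. The norm from $k$ to $\Fp$ is $\Nm$.

Let $[G]=G/K$, with base point $o$, and $[M]=Mo$. Points written as subscripts indicate stabilizers. For cocharacters, $\varpi^\mu=\mu(\varpi)$, and $\mu\ge\lambda$ means that $\mu-\lambda$ is a sum of simple coroots. For antidominant $\lambda$ we have the classical facts (\cite[4.4.4]{BT}, \cite[Lemma 3.6]{Her})
\begin{equation}\label{BT}
U\varpi^\mu o\cap K\varpi^\lambda o\ne\emptyset\ \Longrightarrow\ \mu\ge\lambda,
\qquad U\varpi^\lambda o\cap K\varpi^\lambda o=\{\varpi^\lambda o\}.
\end{equation}

Cohomology is continuous, and dimensions are taken over $\Q_p$. We use the following standard results \cite{La,Se,SW}.
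\begin{itemize}
\item[(C1)] For a decreasing family of profinite groups, $H^*(\bigcap\Gamma_n)=\varinjlim H^*(\Gamma_n)$. The cohomology of a compact $p$-adic Lie group with finite coefficients is finite in each degree.
\item[(C2)] A torsion-free pro-$p$ $p$-adic Lie group $\Gamma$ satisfies mod $p$ Poincar\'e duality in dimension $\dim\Gamma$. In top degree, corestriction from an open subgroup is bijective, and restriction to a proper open subgroup is zero. If $\Gamma$ is uniform, then $H^*(\Gamma,\Fp)=\bigwedge H^1(\Gamma,\Fp)$.
\end{itemize}

\section{The defect via the universal principal series}\label{secdefect}

Let a profinite group $\Gamma$ act continuously on a discrete set, and let $c(z)\in H^*(\Gamma_z,S)$ be a conjugation-invariant family with finite support. Put
\[ \int_z c(z)=\sum_{z\bmod\Gamma}\cores_{\Gamma_z}^{\Gamma}c(z)\in H^*(\Gamma,S). \]
By the double coset formula, this commutes with restriction to closed subgroups of $\Gamma$. It can be computed fibre by fibre along an equivariant map, and it satisfies the projection formula. We therefore omit restriction maps from such expressions.

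The algebra $\HH_G$ consists of the $G$-invariant families $\varphi(x,y)\in H^*(G_{x,y},S)$ on $[G]^2$ supported on finitely many orbits. Its product is
\begin{equation}\label{conv}
(\varphi_1\varphi_2)(x,y)=\int_{z\in[G]}\varphi_1(x,z)\cup\varphi_2(z,y).
\end{equation}

Let $\pi:[G]\to[M]$ be the retraction $nmo\mapsto mo$. Let $P$ act on $[G]\times[M]$, through $P\to M$ on the second factor. The \emph{universal principal series} $\UU$ is the space of $P$-invariant families $E(x,y)\in H^*(P_{x,y},S)$ on this set, supported on finitely many orbits. Formula \eqref{conv} makes it a left $\HH_G$-module. There are maps
\[ \res:\UU\to\HH_M,\qquad \infl:\HH_M\to\UU,\qquad \res\circ\infl=\mathrm{id}. \]
The first restricts to $[M]^2$ and to stabilizers in $M$. For the second, $(\infl A)(x,y)$ is the pullback of $A(\pi x,y)$ along $P_{x,y}\to M_{\pi x,y}$. With $\mathbf 1=\infl(1)$, the Satake map of \cite{Ro} is $\Sat^G_M(\varphi)=\res(\varphi\mathbf 1)$. Explicitly,
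\[ \Sat^G_M(\varphi)(x,y)=\int_{z\in\pi^{-1}(y)}\varphi(x,z)\in H^*(M_{x,y},S). \]

\begin{lem}\label{defect}
Put $E=\varphi_2\mathbf 1-\infl\Sat^G_M(\varphi_2)$. Then $\res E=0$ and
\[ \Sat^G_M(\varphi_1\varphi_2)-\Sat^G_M(\varphi_1)\Sat^G_M(\varphi_2)=\res(\varphi_1E). \]
In particular the left side, which we call the defect, vanishes if $\res$ is injective in degree $\deg\varphi_2$.
\end{lem}

\begin{proof}
For $A\in\HH_M$ and $x,y\in[M]$, integration along the fibres of $\pi$ gives
\[ \res(\varphi_1\infl A)(x,y)=\int_{w\in[M]}\Big(\int_{z\in\pi^{-1}(w)}\varphi_1(x,z)\Big)\cup A(w,y)=(\Sat^G_M(\varphi_1)A)(x,y). \]
Take $A=\Sat^G_M(\varphi_2)$ and subtract from $\res(\varphi_1\varphi_2\mathbf 1)$.
\end{proof}

\section{Multiplicativity via torus weights}\label{secweights}

Fix $P\ne G$. Let $\Phi'$ be the union of the irreducible components of $\Phi$ that meet $\Phi_N$, and put
\[ D=\{t\in T(k):\beta(t)=1\text{ for all }\beta\in\Phi\smallsetminus\Phi'\}. \]
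The \emph{weights} of an $\Fp[D]$-module are the characters occurring in it over $k$. For an array $n=(n_{i\beta})$ of nonnegative integers, with $i\in\Z/f$ and $\beta\in\Phi'$, put $|n|=\sum n_{i\beta}$ and $\chi_n=\prod\beta^{-p^in_{i\beta}}:D\to k^\times$.

\begin{lem}\label{weights}
Let $I\subset M(\OO)$ be the preimage of $U_M(k)$, and let $\Gamma\subset I$ be an open subgroup normalized by $T(k)$.
\begin{enumerate}
\item Each weight of $H^j(N(\OO),\Fp)$ is $\chi_n$ for some $n$ supported on $\Phi_N$, with $|n|=j$ and all entries at most $e$.
\item Each weight of $H^j(\Gamma,\Fp)$ is $\chi_n$ for some $n$ supported on $\Phi_M\cap\Phi'$, with $|n|\le j$.
\item Let $h'\ge1$ be an integer exceeding the height of every root in $\Phi_M\cap\Phi'$. If $p-1>eh'$, we may also require in (2) that all entries be at most $e$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $N(\OO)$ has a $T(k)$-stable central series with quotients $U_\beta(\OO)$, $\beta\in\Phi_N$. The cohomology of $U_\beta(\OO)$ is the exterior algebra on $\mathrm{Hom}(\OO/p,\Fp)$, whose weights are the $\beta^{-p^i}$, each taken $e$ times. Apply the Hochschild--Serre spectral sequence.

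(2) Congruence subgroups and the height filtration of $U_M(k)$ filter $I$, hence $\Gamma$, by $T(k)$-stable open normal subgroups with trivial intersection. The successive quotients are elementary abelian, and their weights are trivial or of the form $\beta^{p^i}$ with $\beta\in\Phi_M$. The cohomology of an elementary abelian group is generated by degree $1$ classes and their Bocksteins. Hochschild--Serre gives the claim for the finite quotients of $\Gamma$, and we pass to the limit.

(3) We use a variant of the $p$-valuation of \cite{LS}. Let $\mathfrak g'$ be the semisimple ideal of $\mathrm{Lie}\,G_F$ with roots $\Phi'$, and let $\bar\Gamma$ be the image of $\Gamma$ in $\GL(\mathfrak g')$. Since $D$ centralizes the kernel of $\Gamma\to\bar\Gamma$, it suffices by Hochschild--Serre to treat $\bar\Gamma$.

Normalize $\val(p)=1$. Give a Chevalley basis vector of weight $\beta\in\Phi'\cup\{0\}$ the valuation $\hgt(\beta)/eh'$, and write $\val$ also for the resulting operator valuation on $\mathrm{End}(\mathfrak g')$. The group $I$ is generated by $T_1$ and the groups $U_\beta(\OO)$, $U_{-\beta}(\varpi\OO)$ for positive $\beta\in\Phi_M$. Those with $\beta\notin\Phi'$ act trivially. On the others, $\val(\Ad g-1)$ is at least
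\[ \frac1e,\qquad\frac{\hgt\beta}{eh'},\qquad\frac1e-\frac{\hgt\beta}{eh'} \]
respectively. Hence $\val(g-1)\ge1/eh'>1/(p-1)$ on $\bar\Gamma$. So $g\mapsto\val(g-1)$ is a $D$-invariant $p$-valuation: after extending scalars and conjugating by a diagonal matrix, this is \cite[Example 23.2]{Sch}.

The graded group $\gr\bar\Gamma$ is a finite free $\Fp[\epsilon]$-module, where $\epsilon$ is induced by $g\mapsto g^p$. By Lazard's theorem \cite[Theorem 28.3]{Sch}, $\gr\Fp[[\bar\Gamma]]$ is the enveloping algebra of $\mathfrak l=\gr\bar\Gamma/\epsilon$. Its Chevalley--Eilenberg resolution lifts to a free resolution $\Fp[[\bar\Gamma]]\otimes\bigwedge^\bullet\mathfrak l$ of $\Fp$ \cite[V.2.1--2.2]{La}. Each successive lift can be chosen $D$-equivariantly, because $p\nmid|D|$. Thus $H^j(\bar\Gamma,\Fp)$ is a subquotient of $\bigwedge^j\mathfrak l^*$.

Let $\mathfrak m$ be the image of $\mathrm{Lie}\,M_F$ in $\mathrm{End}(\mathfrak g')$. The logarithm embeds $\gr\bar\Gamma$ in $\gr\mathfrak m$ as an $\Fp[\epsilon][D]$-module, with $\epsilon$ acting through multiplication by $p$. Compare the ranks of the isotypic components. It follows that $\mathfrak l$ embeds, as a $D$-module, in the reduction modulo $p$ of a $D$-stable lattice in $\mathfrak m$. Apart from trivial characters, the weights of this reduction are the $\beta^{p^i}$ with $\beta\in\Phi_M\cap\Phi'$, each taken $e$ times.
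\end{proof}

\begin{lem}\label{arith}
Let $n$ be supported on $\Phi_M\cup\Phi_N$ and not identically zero on $\Phi_N$. Suppose that $\chi_n=1$.
\begin{enumerate}
\item If the entries on $\Phi_N$ are at most $e$, then $|n|\ge\delta$.
\item If all entries are at most $e$, then $p-1\le eh$.
\item If all entries are at most $e$ and the centre is connected, then $p-1\le e(h-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\alpha_0\in\Delta\smallsetminus\Phi_M$ occurring in a root of the support of $n$. Let $\Psi$ be its irreducible component and $\omega$ its fundamental coweight. Put
\[ \xi_i=\sum_{\beta\in\Psi}n_{i\beta}\beta,\qquad\eta_i=\frac{\xi_i+p\xi_{i+1}+\dots+p^{f-1}\xi_{i+f-1}}{q-1}. \]
Then for every $i$ we have
\begin{equation}\label{rec}
p\eta_{i+1}=\xi_i+\eta_i,\qquad\pair{\eta_i}{\omega}>0.
\end{equation}
Evaluating $\chi_n$ on $\alpha^\vee(k^\times)\subset D$ for $\alpha\in\Psi$ shows that $\eta_0$, and hence every $\eta_i$, lies in the weight lattice of $\Psi$. If the centre is connected, every coweight of $\Psi$ comes from a cocharacter of $T$ orthogonal to the other components. In that case the $\eta_i$ lie in $\Z\Psi$.

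We need one observation. In a shortest expression of $\eta\in\Z\Psi$ as a sum of roots, no two summands have negative inner product. Hence $\pair\eta{\alpha^\vee}\ge2$ for each summand $\alpha$.

(1) Let $\Psi_0\subset\Phi_N$ be the set of long $\alpha\in\Psi$ with $\pair\alpha\omega>0$, and put $\nu(\eta)=\max_{\alpha\in\Psi_0}\pair\eta{\alpha^\vee}$. The sum of the roots in $\Psi_0$ is fixed by all simple reflections but $s_{\alpha_0}$, so it is a positive multiple of the fundamental weight of $\alpha_0$. Therefore $\nu(\eta_i)\ge1$. If $\kappa=2$, the observation gives $\nu(\eta_i)\ge2$, since some summand pairs positively with $\omega$. As $\nu$ is subadditive, \eqref{rec} yields
\[ \sum_i\nu(\xi_i)\ge(p-1)\sum_i\nu(\eta_i)\ge\kappa f(p-1). \]
For long $\alpha$ and $\beta\ne\alpha$ we have $\pair\beta{\alpha^\vee}\le1$. So the left side is at most $2|n|$, and also at most $|n|+ef$.

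(2) Fix a Weyl-invariant inner product, and choose $i$ such that $\eta=\eta_{i+1}$ has maximal length. By \eqref{rec},
\[ (p-1)|\eta|^2\le(\xi_i,\eta)\le e\sum_{(\beta,\eta)>0}(\beta,\eta)\le\frac e2\sum_{\beta\in\Psi}\pair\eta{\beta^\vee}(\beta,\eta). \]
The operator $\eta\mapsto\sum_{\beta\in\Psi}\pair\eta{\beta^\vee}\beta$ is Weyl-equivariant of trace $2|\Psi|$, so it is multiplication by twice the Coxeter number of $\Psi$. The last term is thus at most $eh|\eta|^2$.

(3) Use the norm $\|\eta\|=\max_{\alpha\in\Psi}\pair\eta{\alpha^\vee}$. The observation gives $\|\eta_i\|\ge2$. For fixed $\alpha$, the sum of the positive numbers among the $\pair\beta{\alpha^\vee}$ is twice the height of the dominant conjugate of $\alpha^\vee$. Hence
\begin{equation}\label{chain}
2(p-1)\le(p-1)\max_i\|\eta_i\|\le\max_i\|\xi_i\|\le2e(h-1),
\end{equation}
as required.
\end{proof}

\begin{prop}\label{inj}
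The map $\res:\UU\to\HH_M$ is injective in degrees less than $\delta$. Under the hypotheses of theorem \ref{main}(1) it is injective in all degrees.
\end{prop}

\begin{proof}
Every $P$-orbit on $[G]\times[M]$ contains a pair $(o,y)$, where $y=\varpi^\lambda o$ and $\lambda$ is antidominant for $M$. Then $P_{o,y}=M_{o,y}N(\OO)$ and $M_{o,y}\supset T(\OO)U_M(\OO)$. The subgroup $\Gamma=M_{o,y}\cap I$ has index prime to $p$, so $H^j(P_{o,y},S)$ embeds in $H^j(\Gamma N(\OO),S)^D$. It suffices to show that all classes in the latter group are inflated from $\Gamma$. By Hochschild--Serre this holds if
\[ H^{j-b}\big(\Gamma,H^b(N(\OO),S)\big)^D=0\qquad\text{for all }b>0. \]

Filter $H^b(N(\OO),S)$ by $\Gamma\rtimes D$-submodules with simple quotients. The pro-$p$ group $\Gamma$ acts trivially on these quotients, and their weights occur in $H^b(N(\OO),\Fp)$. By lemma \ref{weights}(1),(2), a nonzero invariant would give an array as in lemma \ref{arith}(1) with $|n|\le j$. This forces $j\ge\delta$.

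Now $\Phi_M$ contains the highest root of no component of $\Phi'$. So if $p-1>e(h-1)$, lemma \ref{weights}(3) applies with $h'=h-1$. The second assertion then follows from lemma \ref{arith}(2),(3).
\end{proof}

Together with lemma \ref{defect}, this proves theorems \ref{main}(1) and \ref{range}(1).

\begin{proof}[Proof of theorem \ref{range}(3)]
The hypothesis gives $\delta>efr$ and $e<p-1$. In particular $T_1$ is torsion-free. Write $T=T''\times T'$, where $T''$ is the maximal central torus, so that $B=T''\times B'$ with $B'=T'U$. By the K\"unneth formula, the kernel of $H^*(B(\OO),S)\to H^*(T(\OO),S)$ is $H^*(T''(\OO),S)\otimes\mathfrak k$, where $\mathfrak k$ is the corresponding kernel for $B'$. By proposition \ref{inj}, $\mathfrak k$ is concentrated in degrees $\ge\delta$.

Every value $E(z,y)$ in lemma \ref{defect} is a $B$-conjugate of an element of $H^*(T''(\OO),S)\otimes\mathfrak k$. Since $T'_z$ has $p$-cohomological dimension $efr<\delta$, this value vanishes on $T_z=T''(\OO)\times T'_z$. Thus every term of $\res(\varphi_1E)$ is zero.
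\end{proof}

\begin{rem}
Let $G=G_2$ and $p-1=5e=e(h-1)$, for instance $p=11$ and $e=2$. Lemma \ref{weights}(3) applies with $h'=2$. Equality holds throughout \eqref{chain}, so $\|\eta_i\|=2$ and then $\|\xi_i\|=10e$ for all $i$. Each $\xi_i$ must therefore contain $e$ copies of the five roots that pair positively with some long coroot. Hence $\res$ is injective in degrees below $5ef$. For $M\ne G$ the groups $\Gamma$ are $p$-valued of dimension at most $4ef$, so $\HH_M$ vanishes above that degree. All Satake maps are therefore multiplicative in this boundary case.
\end{rem}

\section{Interlude on nonvanishing of cohomology classes}\label{secclasses}

In this section and the next, coefficients are in $k$. Extending scalars from $\Fp$ to $k$ does not affect the multiplicativity of $\Sat^G_M$.

\subsection{Volume classes}

Let a pro-$p$ group act continuously on a $j$-dimensional $k$-vector space $V$ by affine maps $g(v)=\dot gv+\xi(g)$. The linear parts $\dot g$ have determinant $1$, so
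\[ (g_1,\dots,g_j)\longmapsto\det\big(\xi(g_1),\ \dot g_1\xi(g_2),\ \dots,\ \dot g_1\cdots\dot g_{j-1}\xi(g_j)\big) \]
is a cocycle. The \emph{volume class} $\mathrm{vol}_V$ is the cup product of its $f$ conjugates under $\mathrm{Gal}(k/\Fp)$. It has degree $jf$, and $\mathrm{vol}_0=1$.

\begin{lem}\label{volume}
If $j\le p-1$, then $\mathrm{vol}_V$ is nonzero on every closed abelian subgroup that acts transitively on $V$.
\end{lem}

\begin{proof}
Choose a basis $b_1,\dots,b_j$ with $\dot gb_l\in b_l+\sum_{l'>l}kb_{l'}$ for all $g$, and an $\Fp$-basis $\zeta_1,\dots,\zeta_f$ of $k$. Choose elements $g_{l,m}$ of the subgroup with $\xi(g_{l,m})=\zeta_mb_l$, and call $l$ the level of $g_{l,m}$. These $jf$ elements commute, so the alternating sum of their orderings is a cycle in the bar complex.

On one ordering, our cocycle is a product of $f$ determinants, one for each block of $j$ elements. If a block with levels $l_1\le\dots\le l_j$ has nonzero determinant, then $l_s\le s$ for all $s$. The sum of all levels is $fj(j+1)/2$. So in a nonzero term each block contains each level once, and the linear parts do not change the determinants. The value on the cycle is therefore
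\[ \pm(j!)^f\det\big(\zeta_m^{p^i}\big)_{i,m}^{\,j}\ne0.\qedhere \]
\end{proof}

\subsection{Thom classes}

Let $\Gamma$ be a torsion-free pro-$p$ $p$-adic Lie group. Write $\mathrm{tr}_\Gamma$ for an isomorphism $H^{\dim\Gamma}(\Gamma,k)\to k$. The \emph{Thom class} of a closed subgroup $A$ is the class $\theta(\Gamma,A)$ of degree $\dim\Gamma-\dim A$ such that
\[ \mathrm{tr}_\Gamma\big(b\cup\theta(\Gamma,A)\big)=\mathrm{tr}_A(b)\qquad\text{for all }b\in H^{\dim A}(\Gamma,k). \]
It is well defined up to a nonzero scalar, which we ignore in the next lemma.

\begin{lem}\label{thom}
Let $\Gamma_1\subset\Gamma$ be open.
\begin{enumerate}
\item If $\Gamma=\Gamma_1A$, then $\theta(\Gamma,A)$ restricts to $\theta(\Gamma_1,\Gamma_1\cap A)$.
\item If $A\subset\Gamma_1$, then $\theta(\Gamma,A)=\cores\theta(\Gamma_1,A)$.
\item If a closed subgroup $C$ acts simply transitively on $\Gamma/A$, then $\theta(\Gamma,A)|_C\ne0$.
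\end{enumerate}
\end{lem}

\begin{proof}
By (C2) we may take $\mathrm{tr}_{\Gamma_1}=\mathrm{tr}_\Gamma\circ\cores$. Then (2) is the projection formula. For (1), the projection and double coset formulas give
\[ \mathrm{tr}_{\Gamma_1}(b\cup\theta(\Gamma,A))=\mathrm{tr}_A\big((\cores b)|_A\big)=\mathrm{tr}_{\Gamma_1\cap A}(b). \]

For (3), suppose that $\Gamma_1$ contains $C$ or $A$. Then the assertions for $(\Gamma,A,C)$ and for its intersection with $\Gamma_1$ are equivalent. In the first case this is (1). In the second it follows from (2), the double coset formula, and (C2) for $C$.

We have $\mathrm{Lie}\,\Gamma=\mathrm{Lie}\,C\oplus\mathrm{Lie}\,A$. Choose lattices $\mathfrak c,\mathfrak a$ in the summands and multiply both by a large power of $p$. Their exponentials $C_2,A_2$ and $\Gamma_2=\exp(\mathfrak c\oplus\mathfrak a)=C_2A_2$ are then uniform. Choose $\Gamma_1\supset A$ so small that $C_1=C\cap\Gamma_1\subset C_2$. The equivalence applies to each inclusion in
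\[ CA\supset C_1A\supset C_1A_2\subset C_2A_2, \]
where $C_1A=\Gamma_1$ and $C_1A_2=\Gamma_1\cap\Gamma_2$. Finally, by (C2), $\theta(\Gamma_2,A_2)$ generates the top exterior power of $\mathrm{Hom}(\mathfrak c,k)\subset H^1(\Gamma_2,k)$, and so is nonzero on $C_2$.
\end{proof}

\subsection{Classes attached to distant vertices}

Fix a standard Levi subgroup $M$, a compact subgroup $Z$ of its centre, and a cocharacter $\mu$. Put $U_+=\varpi^\mu U_M(\OO)\varpi^{-\mu}$ and $U_-=\bar U_M(\OO)$. Let $t=\varpi^{\lambda_0}$ with $\lambda_0$ strictly antidominant.

\begin{lem}\label{distant}
Let $J_\pm\supset ZU_\pm$ be compact open subgroups of $M$, and let $b_\pm\in H^*(J_\pm,k)$ be homogeneous. Suppose that $b_+$ is nonzero on $ZU_+$ and that $b_-$ is nonzero on $U_-$. Then for all large $n$ the product of $b_+$ with the $t^n$-conjugate of $b_-$ is nonzero on $J_+\cap t^nJ_-t^{-n}$.
\end{lem}

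\begin{proof}
Pull back along the multiplication maps $Z\times J_\pm\to J_\pm$, and write $b_+=\sum\zeta_i\otimes b_i$ for a homogeneous basis $\zeta_i$ of $H^*(Z,k)$. After shrinking the factor $J_+$ around $U_+$, each $b_i$ is either zero or nonzero on $U_+$. Take $b_i\ne0$ with $\deg\zeta_i$ minimal. The coefficient of $\zeta_i$ in our product is the product of $b_i$ with the conjugate of $b_-$. So we may assume $Z=1$.

Take $l$ so large that $T_l$ is torsion-free and $A_l=U_+T_l\subset J_+$. For large $n$, the stabilizer in $M$ of $\varpi^\mu o$ and $t^no$ is $U_+T(\OO)t^nU_-t^{-n}$, and its torus component modulo $\varpi^l$ is a homomorphism. Hence
\[ \Gamma_{n,l}=U_+\,T_l\,t^nU_-t^{-n} \]
is a pro-$p$ group. As $n$ grows these groups decrease to $A_l$. They are therefore eventually torsion-free, since the elements of order $p$ in a compact $p$-adic Lie group form a compact set.

The conjugates $t^{-n}\Gamma_{n,l}t^n$ decrease to $U_-$ as $n,l\to\infty$, and $U_-$ acts simply transitively on their quotients by $t^{-n}A_lt^n$. By lemma \ref{thom}(1),(3), the corresponding Thom classes restrict to one another and are nonzero on $U_-$. By duality on $U_-$, their common restriction is a multiple of $b_-$ in the ring $H^*(U_-,k)$. By (C1) we can thus fix $l$ such that, for all large $n$, we have $\Gamma_{n,l}\subset t^nJ_-t^{-n}$ and $\theta(\Gamma_{n,l},A_l)$ is a multiple of the $t^n$-conjugate of $b_-$.

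By duality on $A_l$ there is a class $b'$ with $\mathrm{tr}_{A_l}(b'\cup b_+)\ne0$. For large $n$ we have $\Gamma_{n,l}\subset J_+$, and $b'$ extends to $\Gamma_{n,l}$ by (C1). Then $b'\cup b_+\cup\theta(\Gamma_{n,l},A_l)\ne0$ by the definition of the Thom class. The lemma follows.
\end{proof}

\section{Failure of multiplicativity}\label{secfailure}

In this section $G$ has connected centre. The converse statements of the introduction will follow from a result about a single Levi subgroup.

\begin{thm}\label{failure}
Let $S=\Fp$, $\alpha\in\Delta\smallsetminus\Phi_M$ and $v\in W_M$. Let $m$ be the height of the coroot $v^{-1}\alpha^\vee$. Then $\Sat^G_M$ is not multiplicative in either of the following cases:
\begin{itemize}
\item[(a)] $\alpha$ is long and $p-1\le em$;
\item[(b)] $m\ge2$ and $p-1=em$.
\end{itemize}
In case (a) there is a nonzero defect with $\deg\varphi_1=0$ and $\deg\varphi_2=f\big(2(p-1)-\min\{e,p-1\}\big)$.
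\end{thm}

Write $\Inv(v)=\{\gamma>0:v^{-1}\gamma<0\}$. If $\rho$ is the half-sum of the positive roots, then
\begin{equation}\label{height}
m=\pair{v\rho}{\alpha^\vee}=1-\sum_{\gamma\in\Inv(v)}\pair\gamma{\alpha^\vee}.
\end{equation}
Note that $\pair\gamma{\alpha^\vee}\le0$ for every positive $\gamma\in\Phi_M$.

\subsection{A criterion}

Choose $\omega\in X_*(T)$ pairing to $1$ with $\alpha$ and to $0$ with the other simple roots. It is central in $M$. Put
\[ Z=\omega(1+\varpi\OO),\qquad U_+=\varpi^{-\alpha^\vee}U_M(\OO)\varpi^{\alpha^\vee},\qquad u=u_\alpha(\varpi^{-1}),\qquad\psi(g)=u^{-1}gu. \]
A computation in $\mathrm{SL}_2$ gives $u=u_{-\alpha}(\varpi)\varpi^{-\alpha^\vee}\dot s$, where $\dot s\in K$ is the image of $\left(\begin{smallmatrix}\varpi&1\\-1&0\end{smallmatrix}\right)$. Since $U_{-\alpha}$ commutes with $U_M$, we obtain
\begin{equation}\label{psi}
\psi(\omega(z))=u_\alpha\Big(\frac{z-1}\varpi\Big)\omega(z),\qquad\psi(\varpi^{-\alpha^\vee}g\varpi^{\alpha^\vee})=\dot s^{-1}g\dot s\quad(g\in U_M).
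\end{equation}
In particular both $ZU_+$ and $\psi(ZU_+)$ lie in $T_1U(\OO)$.

\begin{prop}\label{criterion}
Let $c_+\in H^*(T_1U(\OO),k)$ and $c_-\in H^*(T_1\bar U_M(\OO),k)$ be homogeneous eigenvectors for $T(k)$, with inverse characters. Suppose that $\psi^*c_+\ne c_+$ on $ZU_+$ and that $c_-\ne0$ on $\bar U_M(\OO)$. Then $\Sat^G_M$ has a nonzero defect with $\deg\varphi_1=0$ and $\deg\varphi_2=\deg c_++\deg c_-$.
\end{prop}

\begin{proof}
Choose $l$ such that $c_\pm$ are inflated from eigenclasses on the reductions of their groups modulo $\varpi^l$. Let $\lambda=n\lambda_0$, with $\lambda_0$ strictly antidominant and $n\ge l$. Put
\[ x=\varpi^{\omega-\alpha^\vee}o,\qquad y=\varpi^\lambda o. \]
Modulo $\varpi^l$, the group $K_y$ lies in $B$, and $\varpi^{-\lambda}K_y\varpi^\lambda$ lies in $\bar B$, which projects onto $T\bar U_M$. We can therefore pull back $c_+$ and $c_-$ to the normal pro-$p$ Sylow subgroup of $K_y$. Their product is $T(k)$-invariant, so it comes from a class $c\in H^*(K_y,k)$.

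Let $\varphi_2$ be supported on the orbit of $(o,y)$, with value $c$ there. Let $\varphi_1$ be the characteristic function of the orbit of $(o,\varpi^{-\omega}o)$. By lemma \ref{defect}, the value of the defect at $(x,y)$ is
\begin{equation}\label{value}
\int_{z\in\varpi^{\omega-\alpha^\vee}K\varpi^{-\omega}o}E(z,y)\in H^*(M_{x,y},k).
\end{equation}

We first find the points $z$ that can contribute. Suppose $z\in U\varpi^\nu o$, so that also $\pi z\in U\varpi^\nu o$. By \eqref{BT}, $\nu\ge-\alpha^\vee$. If $E(z,y)\ne0$, then $\varphi_2(z,y')$ or $\varphi_2(\pi z,y')$ is nonzero for some $y'\in U\varpi^\lambda o$. By \eqref{BT} again, $\lambda-\nu\ge\lambda$. Hence $\nu\in\{0,-\alpha^\vee\}$.

Let $L$ be the Levi subgroup with roots $\pm\alpha$, and put $z'=\varpi^{\alpha^\vee-\omega}z\in K\varpi^{-\omega}o$. The Cartan decomposition of $L$ gives $g\in L(\OO)$ with $gz'\in U\varpi^\mu o$, where $\mu\in-\omega+\Z\alpha^\vee$ and $\pair\alpha\mu\le0$. Now \eqref{BT} forces $\mu=-\omega$ and $gz'=\varpi^{-\omega}o$. So $z'$ is one of the $q+1$ points of $L(\OO)\varpi^{-\omega}o$, and $z$ is one of
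\[ \varpi^{-\alpha^\vee}o,\qquad o,\qquad\omega(\zeta)uo\quad(\zeta\in k^\times). \]

The group $J=M_{o,x,uo}$ fixes all these points, because $\omega$ is central in $M$. Restrict \eqref{value} to $J_y$. The first two points lie in $[M]$ and contribute $0$, as $\res E=0$. By $P$-invariance, each of the others contributes $\psi^*E(o,y)$. The second part of \eqref{BT} shows that $(\varphi_2\mathbf 1)(o,y)$ is the restriction of $c$. Since $\psi$ followed by $P\to M$ is the identity, the restriction of \eqref{value} to $J_y$ is
\[ (q-1)(\psi^*c-c)=-(\psi^*c_+-c_+)\cup{}^{\varpi^\lambda}c_-. \]
Here we used that the factor of $c$ coming from $c_-$ is unchanged by $\psi$: on $P\cap K_y$ it is inflated from $M$.

The class $b_+=\psi^*c_+-c_+$ is defined on the group $J_+$ of those $g\in J$ for which $g$ and $\psi(g)$ lie in $T_1U(\OO)$ modulo $\varpi^l$. The class $b_-=c_-$ is defined on the group $J_-$ of elements of $M(\OO)$ lying in $T_1\bar U_M(\OO)$ modulo $\varpi^l$. These data do not depend on $n$. By lemma \ref{distant}, the defect is nonzero for large $n$.
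\end{proof}

\subsection{Construction of the classes}

\begin{proof}[Proof of theorem \ref{failure}(a)]
Let $\Sigma=\{\gamma\in\Phi_M:\pair\gamma{\alpha^\vee}=-1\}$. As $\alpha$ is long, $\alpha^\vee$ takes only the values $0,\pm1$ on $\Phi_M$. So $\Sigma$ is the set of roots of an abelian unipotent radical of a standard parabolic of $M$, and $m\le1+|\Sigma|$ by \eqref{height}. Put $d_0=\min\{e,p-1\}$. Since $p-1\le em$, we can choose integers $0\le d_\gamma\le d_0$ for $\gamma\in\Sigma$ with
\[ d_0+\sum_{\gamma\in\Sigma}d_\gamma=p-1,\qquad d_\gamma\ge d_{\gamma'}\ \text{ if }\hgt\gamma<\hgt\gamma'. \]
Consider the $k$-vector spaces
\[ V_+=(\OO/\varpi^{d_0})X_\alpha\oplus\bigoplus_{\gamma\in\Sigma}(\OO/\varpi^{d_\gamma})X_{\alpha+\gamma},\qquad V_-=\bigoplus_{\gamma\in\Sigma}(\OO/\varpi^{d_\gamma})X_{-\gamma}, \]
of dimensions $p-1$ and $p-1-d_0$.

Let $R$ be the unipotent radical of the maximal standard parabolic of $G$ attached to $\alpha$. Let $R_1$ be its quotient vector group with roots $\{\beta:\pair\beta\omega=1\}$. Then $B$ acts affinely on $R_1$, with $R$ translating and the centralizer of $\omega$ acting linearly. This action descends to the quotient $V_+$ of $R_1(\OO)$. To see this, suppose that $\beta+i\gamma'=\alpha+\gamma$, where $\beta$ is a root of $R_1$, $i>0$, $\gamma'>0$ and $\gamma\in\Sigma$. Then $\gamma'\in\Phi_M$, so $\pair\beta{\alpha^\vee}\ge1$. Thus either $\beta=\alpha$, or $\beta-\alpha$ is an element of $\Sigma$ of smaller height than $\gamma$. In both cases the exponent attached to $\beta$ is at least $d_\gamma$, so the kernel of $R_1(\OO)\to V_+$ is stable.

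Likewise $T\bar U_M$ acts affinely on the vector group with roots $-\Sigma$. By monotonicity of $d_\gamma$, the action of its $\OO$-points descends to $V_-$.

Put $c_\pm=\mathrm{vol}_{V_\pm}$. The group $T(k)$ acts on $c_\pm$ through $\Nm(\det V_\pm)^{-1}$. We have $\det V_+\cdot\det V_-=\alpha^{p-1}$, which has trivial norm, so the two characters are inverse. The abelian group $\prod_{\gamma\in\Sigma}U_{-\gamma}(\OO)$ is transitive on $V_-$. Hence $c_-\ne0$ on $\bar U_M(\OO)$ by lemma \ref{volume}.

The abelian group $C=Z\times\prod_{\gamma\in\Sigma}U_\gamma(\varpi\OO)\subset ZU_+$ fixes $0\in V_+$, so $c_+|_C=0$. On the other hand, for $g=\omega(z)\prod u_\gamma(\varpi x_\gamma)\in C$, the element $\psi(g)$ sends $0$ to
\[ \varpi^{-1}(\Ad(g)X_\alpha-X_\alpha)=\frac{z-1}\varpi X_\alpha+z\sum_{\gamma\in\Sigma}\pm x_\gamma X_{\alpha+\gamma}\quad\text{in }V_+. \]
The structure constants are $\pm1$ because $\alpha-\gamma$ is not a root. The omitted terms have $\alpha^\vee$-weight $\le0$, and so vanish in $V_+$. Therefore $\psi(C)$ is transitive on $V_+$, and $\psi^*c_+\ne0$ on $C$ by lemma \ref{volume}. Proposition \ref{criterion} now applies, with total degree $f(2(p-1)-d_0)$.
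\end{proof}

\begin{proof}[Proof of theorem \ref{failure}(b)]
Here $e<p-1$, so the groups $B_+=T_1U(\OO)$ and $B_-=T_1\bar U_M(\OO)$ are torsion-free. Put $w=s_\alpha v$, so that $\Inv(w)=\{\alpha\}\sqcup s_\alpha\Inv(v)$. Define
\[ c_+=\theta(B_+,\,B_+\cap wBw^{-1}),\qquad c_-=\theta(B_-,\,B_-\cap v\bar Bv^{-1}). \]
The group $T(k)$ acts on the top cohomology of $U_\beta(\OO)$ through $\Nm(\beta)^{-e}$. So $c_+$ and $c_-$ are eigenvectors, whose characters are the products of the $\Nm(\beta)^{-e}$ over $\Inv(w)$ and over $-\Inv(v)$. By \eqref{height} the sum of all these roots is $m\alpha$. Since $\Nm(\alpha)^{em}=1$, the characters are inverse.

The subgroup of $\bar U_M(\OO)$ with roots $-\Inv(v)$ is simply transitive on the coset space defining $c_-$. By lemma \ref{thom}(3), $c_-\ne0$ on $\bar U_M(\OO)$.

Let $U_v\subset U_M$ have roots $\Inv(v)$, and put $C=Z\times\varpi^{-\alpha^\vee}U_v(\OO)\varpi^{\alpha^\vee}\subset ZU_+$. Its dimension is $\deg c_+$. As $m\ge2$, it is a proper open subgroup of $Z\times U_v(\OO)$, so $c_+|_C=0$ by (C2). The coset space defining $c_+$ is the set of $\OO$-points of the cell $BwB/B$. By \eqref{psi}, the orbit map of $\psi(C)$ is the map on $\OO$-points of
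\[ U_v\times\mathbb A^1\longrightarrow BwB/B,\qquad(g,x)\longmapsto\dot s^{-1}g\dot s\,u_\alpha(x)\,wB. \]
Modulo $\varpi$ the element $\dot s$ represents $s_\alpha$, so this morphism of smooth schemes is an isomorphism on special fibres. By Hensel's lemma it is bijective on $\OO$-points. Lemma \ref{thom}(3) gives $\psi^*c_+\ne0$ on $C$, and proposition \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of theorems \ref{main}(2) and \ref{range}(2)]
We choose $\alpha$ in a component with Coxeter number $h$, and let $M$ have simple roots $\Delta\smallsetminus\{\alpha\}$. In types $A,D,E_6,E_7$, take $\alpha$ with coefficient $1$ in the highest root. Then $\alpha^\vee$ is $W_M$-conjugate to the highest coroot, so theorem \ref{failure}(a) applies with $m=h-1$. The degree it gives is $\delta$ when $\kappa=2$.

It remains to treat the other types when $e=1$ and $p\le h$. Take for $v$ the longest element of $W_M$. In Bourbaki's numbering, \eqref{height} gives the following values for long roots.
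\[
\begin{array}{c|ccccc}
 &B_n&C_n&E_8&F_4&G_2\\\hline
h&2n&2n&30&12&6\\
\alpha&\alpha_1&\alpha_n&\alpha_8&\alpha_1&\alpha_2\\
m&2n-2&n&28&7&2
\end{array}
\]
Thus case (a) covers every prime $p\le h$ with three exceptions, and case (b) covers these.
\begin{itemize}
\item Type $C_n$ with $n<p-1\le2n-1$. For $\alpha=\alpha_1$, the $W_M$-orbit of $\alpha^\vee$ contains the coroots $e_1+e_j$ for $2\le j\le n$. Their heights are $2n+1-j$, and one of these is $p-1$.
\item Type $F_4$ with $p=11$. For $\alpha=\alpha_4$ and $v$ longest, $m=10$.
\item Type $G_2$ with $p=5$. For $\alpha=\alpha_1$ and $v$ longest, $m=4$.\qedhere
\end{itemize}
\end{proof}

\section{An obstruction on the tree}\label{sectree}

We finally prove theorem \ref{nogo}. As $q\ge5$ we have $\delta\ge f(p-1)\ge3$, which gives its first assertion. Suppose that $\Theta:\HH_G\to\HH_T$ is a ring homomorphism agreeing with $\Sat=\Sat^G_T$ in degrees $\le2$. We will attach to $\Theta$ an eigenfunctional on $\UU$, compute it on $\mu_p\subset\OO^\times=T(\OO)$, and reach a contradiction.

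The set $[G]$ is the vertex set of the $(q+1)$-regular tree, and $B$, the affine group of $F$, fixes an end $\infty$. Let $\ell:[G]\to\Z$ be the height function that increases towards $\infty$, with $\ell(o)=0$. Then
\[ \HH_T=H^*(\OO^\times,\Fp)[\tau^{\pm1}],\qquad\UU=H^*(B(\OO),\Fp)[\tau^{\pm1}], \]
where $\tau^j$ indicates support on the pairs with $\ell(y)-\ell(x)=j$. A class $b\in H^*(B(\OO),\Fp)$ has conjugates $b(z)\in H^*(B_z,\Fp)$, and
\begin{equation}\label{action}
\varphi b=\sum_jb_j\tau^j,\qquad b_j=\int_{\ell(z)=j}\varphi(o,z)\cup b(z).
\end{equation}
The adjacency operator $\mathsf T\in\HH^0_G$ satisfies $\Sat(\mathsf T)=\tau$.

\begin{lem}\label{functional}
There is an $\Fp[\tau^{\pm1}]$-linear map $\Lambda:\UU\to\HH_T$ with $\Lambda(\varphi E)=\Theta(\varphi)\Lambda(E)$ for all $\varphi,E$, and with $\Lambda(\infl A)=(1-\tau^{-2})A$ for all $A\in\HH_T$.
\end{lem}

\begin{proof}
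Let $K_l$ be the group fixing the first $l$ edges of the ray from $o$ to $\infty$. By (C1), a class $b$ on $B(\OO)$ extends to some $K_l$. For $n\ge l$, let $b[n]\in\HH_G$ be supported on pairs at distance $n$, with the restriction of this extension to $K_n$ as its value. For large $n$ it does not depend on the extension. For $n>l$ we have $b[n]\mathsf T=b[n+1]+q\,b[n-1]=b[n+1]$. Hence
\[ \Lambda(b)=\Theta(b[n])\tau^{-n} \]
is independent of large $n$, and we extend it $\tau$-linearly.

If $y$ lies far along the ray, then each $z$ with $\varphi(o,z)\ne0$ is at distance $\ell(y)-\ell(z)$ from $y$, and the path from $z$ to $y$ points towards $\infty$. Comparing \eqref{conv} with \eqref{action} gives $\varphi\,b[n]=\sum_jb_j[n+j]$ for large $n$. Here we extend $b_j$ by taking its defining integral over a fixed small $K_{l'}$. Applying $\Theta$ proves the first identity.

Counting vertices gives $\Sat(1[n])=\tau^n-\tau^{n-2}$ for $n\ge2$, so $\Lambda(\mathbf 1)=1-\tau^{-2}$. It remains to show that
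\[ \mathcal A=\{A\in\HH_T:\Lambda(\infl(AA'))=A\,\Lambda(\infl A')\text{ for all }A'\} \]
is all of $\HH_T$. It is an $\Fp[\tau^{\pm1}]$-subalgebra, and $\HH_T/\mathcal A$ is torsion-free over $\Fp[\tau^{\pm1}]$. If $\deg\varphi\le2$, then $\varphi\mathbf 1=\infl\Sat(\varphi)$ by proposition \ref{inj}. The projection formula gives $\varphi\infl A'=\infl(\Sat(\varphi)A')$, so $\Sat(\varphi)\in\mathcal A$. For $A\in H^j(\OO^\times,\Fp)$, the element $\Sat((\infl A)[n])$ has leading term $A\tau^n$. So $\mathcal A$ has full rank in $\HH^j_T$ for $j\le2$, and therefore contains it. These degrees generate $\HH_T$, since $\OO^\times$ is the product of a finite cyclic group and $\Z_p^{ef}$.
\end{proof}

If $p=2$ and $-1$ is not a square, then $\HH_T$ is generated in degrees $\le1$. The proof then needs only that $\Theta=\Sat$ in those degrees. Nothing below uses more, so we obtain the last assertion of theorem \ref{nogo} as well.

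Let $\mathcal R=(H^*(\mu_p,\Fp)/\text{nilpotents})[\tau^{\pm1}]$, an integral domain. A bar will denote restriction to $\mu_p$ followed by passage to $\mathcal R$. For $E=\sum b_j\tau^j\in\UU$ and a $\mu_p$-fixed vertex $z$, put $\bar E(z)=\sum\overline{b_j(z)}\tau^j$. This depends only on the distance from $z$ to the apartment $[T]$, because $T$ is transitive on the vertices at a given distance. Free $\mu_p$-orbits contribute nothing to an integral, so
\begin{equation}\label{smith}
\overline{\varphi E}(x)=\sum_{z\text{ fixed by }\mu_p}\tau^{\ell(z)-\ell(x)}\,\overline{\varphi(x,z)}\,\bar E(z).
\end{equation}
All neighbours of $o$ are fixed, since $\mu_p\subset1+\varpi\OO$. Let $o'$ be one of those outside the apartment.

\begin{lem}\label{formula}
For all $E\in\UU$ we have $\overline{\Lambda(E)}=\bar E(o)-\tau^{-2}\bar E(o')$.
\end{lem}

\begin{proof}
The two sides agree on $\infl\HH_T$ by lemma \ref{functional}. Of the $q$ lower neighbours of $o'$, all or none are fixed. So \eqref{smith} gives
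\[ \overline{\mathsf TE}(o)=\tau\bar E(o)+\tau^{-1}\big(\bar E(o)-\bar E(o')\big),\qquad\overline{\mathsf TE}(o')=\tau\bar E(o). \]
It follows that both sides vanish on $(\mathsf T-\tau)\UU$. As $\mathcal R$ is a domain, it suffices to show that $\mathsf T-\tau$ has nonzero determinant on each graded piece of $\UU/\infl\HH_T$. These pieces are finite free $\Fp[\tau^{\pm1}]$-modules.

By \eqref{action}, $\mathsf T=\tau Y+\tau^{-1}Y'$ for endomorphisms $Y,Y'$ of $H^*(B(\OO),\Fp)$, both of which preserve the inflated classes. The map $Y$ is induced by the endomorphism of $B(\OO)=\OO^\times\ltimes\OO$ that multiplies translations by $\varpi$. Every class comes from a finite quotient, so $Y$ is nilpotent modulo inflated classes in each degree. The leading coefficient $\det(Y-1)$ of our determinant is therefore nonzero.
\end{proof}

\begin{proof}[End of the proof of theorem \ref{nogo}]
Let $\zeta$ generate $\mu_p$. The affine group $B(\OO)$ permutes the finite set $\OO/(\zeta-1)$, on which $\mu_p$ acts trivially. Transporting $o'$ to $o$ turns $\zeta$ into the map $x\mapsto\zeta x+(\zeta-1)/\varpi$, which permutes this set in cycles of length $p$. The total mod $p$ Chern class of the regular representation of $\mu_p$ is $1-\varepsilon^{p-1}$, with $\varepsilon\in H^2(\mu_p,\Fp)$ not nilpotent. So some Chern class $b$ of our permutation representation satisfies
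\[ \bar b(o)=0,\qquad\beta:=\bar b(o')\ne0. \]

Extend $b$ to $K_l$, take $n>l+1$, and define $\varphi\in\HH_G$ by $\varphi(x,z)=b[n](z,x)$. Let $E\in H^*(B(\OO),\Fp)$. We compute the top terms of \eqref{smith}. For $x\in\{o,o'\}$, one vertex $z$ at distance $n$ has $\ell(z)-\ell(x)=n$. The first $l$ edges from $z$ towards $x$ lie in the apartment, so $\overline{\varphi(x,z)}=\pm\bar b(o)=0$. The sign arises because a reflection of the apartment inverts $\mu_p$. All other $z$ at distance $n$ have $\ell(z)-\ell(x)\le n-2$. For $x=o$, equality holds for exactly $q-1$ of them. These are adjacent to the apartment, and share the value $\overline{\varphi(o,z)}=\pm\beta$. Lemmas \ref{functional} and \ref{formula} now give
\[ \overline{\Theta(\varphi)}\,\big(\bar E(o)-\tau^{-2}\bar E(o')\big)=\mp\beta\,\bar E(o')\,\tau^{n-2}+(\text{lower powers of }\tau). \]
Taking $E=\mathbf 1$ shows that $\overline{\Theta(\varphi)}$ has degree $n-2$ in $\tau$. Taking $E=b$ shows that it has degree $n$. This is a contradiction.
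\end{proof}

\begin{thebibliography}{99}
\bibitem{BNP} C.~Bendel, D.~Nakano, C.~Pillen, \emph{On the vanishing ranges for the cohomology of finite groups of Lie type}, arXiv:0906.0026.
\bibitem{BJPS} H.~Bhatia, Y.~Jain, C.~Perdue, B.~Savoie, \emph{Higher mod $p$ Satake transforms: explicit formulas and images for $\GL_2$}, arXiv:2610.13203.
\bibitem{BT} F.~Bruhat, J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).
\bibitem{DL} A.~Dotto, B.~V.~Le Hung, \emph{Cohomology of $p$-adic Chevalley groups}, arXiv:2507.13500.
\bibitem{HV} G.~Henniart, M.-F.~Vign\'eras, \emph{A Satake isomorphism for representations modulo $p$ of reductive groups over local fields}, J. reine angew. Math. 701 (2015).
\bibitem{Her} F.~Herzig, \emph{A Satake isomorphism in characteristic $p$}, Compos. Math. 147 (2011).
\bibitem{Hey} C.~Heyer, \emph{The left adjoint of derived parabolic induction}, arXiv:2204.11581.
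\bibitem{KP} K.~Kozio{\l}, C.~P\'epin, \emph{Derived Satake morphisms for $p$-small weights in characteristic $p$}, arXiv:2407.11269.
\bibitem{LS} A.~Lahiri, C.~Sorensen, \emph{Rigid vectors in $p$-adic principal series representations}, Israel J. Math. (2024).
\bibitem{La} M.~Lazard, \emph{Groupes analytiques $p$-adiques}, Publ. Math. IH\'ES 26 (1965).
\bibitem{Qu} D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. 96 (1972).
\bibitem{Ro} N.~Ronchetti, \emph{A Satake homomorphism for the mod $p$ derived Hecke algebra}, arXiv:1808.06512.
\bibitem{Sch} P.~Schneider, \emph{$p$-adic Lie groups}, Grundlehren 344, Springer, 2011.
\bibitem{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997, Chapter I; and \emph{Sur la dimension cohomologique des groupes profinis}, Topology 3 (1965).
\bibitem{Sp} D.~Sprehn, \emph{Nonvanishing cohomology classes on finite groups of Lie type with Coxeter number at most $p$}, arXiv:1407.3299.
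\bibitem{SW} P.~Symonds, T.~Weigel, \emph{Cohomology of $p$-adic analytic groups}, in New horizons in pro-$p$ groups, Birkh\"auser, 2000.
\bibitem{TV} D.~Treumann, A.~Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. 183 (2016).
\bibitem{Ve} A.~Venkatesh, \emph{Derived Hecke algebra and cohomology of arithmetic groups}, Forum Math. Pi 7 (2019).
\end{thebibliography}

\end{document}
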